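# Halperin's Conjecture in Degree Zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halperin's conjecture, recently proved by Ma, says that the rational cohomology of a positively elliptic space has no non-zero derivation of negative degree. We prove the stronger statement that it has no non-zero nilpotent derivation of degree zero (Theorem 3.1). Hence every automorphism of this algebra is semisimple and the identity component of its automorphism group is a torus (Theorem 3.3). We determine exactly which tori occur (Theorem 3.5). We then extend Halperin's conjecture, and Lupton's formulation of it in terms of formality, to bases that are not simply connected (Theorem 4.5). There are corresponding results for category and cup-length (Theorem 5.1).

## §1 — Introduction

We first recall the conjecture. Cohomology has rational coefficients unless others are shown. A simply connected CW complex $F$ is *positively elliptic* if $H^*(F)$ and $\pi_*(F)\otimes\mathbb Q$ are finite-dimensional and $\chi(F)>0$. A fibration $F\to E\to B$ is *totally non-cohomologous to zero* (TNCZ) if $H^*(E)\to H^*(F)$ is onto.

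**1.1 Conjecture (Halperin).** *A fibration with positively elliptic fibre and simply connected base is TNCZ.*

For a given fibre $F$, Meier [Me] showed that this is equivalent to the vanishing of the derivations of $H^*(F)$ of negative degree. Lupton [Lu₂, Th. 3.4] found two more equivalent conditions. One is that $E$ be formal whenever the simply connected base is formal. The other is that $E$ be formal whenever the base is $S^{2m+1}$, $m\ge1$. In a preprint of December 2026, Ma [Ma] proves that the negative derivations vanish, so all these statements hold.

They leave out the circle. Over $S^{2m+1}$ the twisting of a fibration is measured by a derivation of degree $-2m$, but over $S^1$ it is an automorphism of $H^*(F)$. A unipotent automorphism other than the identity would have as its mapping torus a nilpotent rational fibration that is not TNCZ. We show that there is no such automorphism.

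**1.2 Theorem.** *Let $F$ be positively elliptic. Every automorphism of the graded algebra $H^*(F)$ is semisimple, and the identity component of the algebraic group $\operatorname{Aut}H^*(F)$ is a torus. A non-trivial torus over $\mathbb Q$ arises in this way if and only if it contains a copy of $\mathbb G_m$ defined over $\mathbb Q$.*

**1.3 Theorem.** *Let $F\to E\to B$ be a fibration with $F$ positively elliptic and $B$ any connected CW complex.*

1. *The group $\pi_1(B)$ acts on $H^*(F)$ through a virtually abelian group of semisimple automorphisms. The Serre spectral sequence collapses at $E_2$, and $H^*(E)$ maps onto $H^*(F)^{\pi_1(B)}$.*
2. *If the action is nilpotent, then it is trivial and the fibration is TNCZ.*
3. *Suppose that $B$ is formal. Then $E$ is formal if the action is nilpotent, or if $B$ is a nilpotent space, or if $B$ is a graph. In particular $E$ is formal over every torus and over every sphere $S^m$, $m\ge1$, whatever the action.*

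For simply connected $B$, Theorem 1.3 is the combination of [Ma] and [Lu₂]. Some condition beyond the formality of $B$ is needed in (3), as we show by an example.

The paper is arranged as follows. Section 2 contains two results in commutative algebra. Section 3 applies them to derivations and self-equivalences, and proves Theorem 1.2. Theorem 1.3 is proved in Section 4, and numerical invariants are treated in Section 5. The last section discusses the limits of the results.

We need some facts about a positively elliptic space $F$, for which see [Ha₁]. Its cohomology has the form
$$A=\mathbb Q[x_1,\dots,x_n]/(f_1,\dots,f_n),$$
where the $x_i$ have even degree and the $f_i$ form a regular sequence of decomposable elements. Every such algebra is realized by a positively elliptic space. The minimal model of $F$ is the Koszul complex $(\Lambda X\otimes\Lambda W,d)$. Here $X$ is spanned by the $x_i$, and $W$ by odd generators $y_i$ with $dy_i=f_i$. In particular, $F$ is formal.

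We turn to earlier work. Before [Ma], Conjecture 1.1 was known in many cases, among them $n\le3$ [Th], [Lu₁], homogeneous spaces [Sh-Te] and Jacobian algebras [C-L-Y-Z]. Amann and Kapovitch [A-K] proved, for simply connected spaces and a fibre satisfying the conjecture, that $E$ is formal if and only if $B$ is.

Less was known in degree zero. The Lie algebra of derivations of $A$ is solvable by Schulze [Sc]. When all generators have one degree and all relations have one degree, the automorphism group is reductive by the polystability theorem of Fedorchuk and Isaev [F-I]. Benkhalifa's preprint [Be] addresses the finiteness of the group of self-equivalences of $F$ that induce the identity on homotopy groups. This finiteness is part of Corollary 3.4. The role of nilpotent derivations of degree zero in fibrations over nilmanifolds is described in [B-L-O].

The method of Section 2 is Ma's. It consists of reducing to characteristic $p$, twisting the derivation equations by a power of Frobenius, using tame ramification, and dividing by the relations one at a time. The main theorems of [Ma] concern negative degrees, where a derivation is triangular on the relations for degree reasons alone. Our addition is to carry triangularity through the argument in every degree below that of the lowest generator. We give complete proofs, so that no result of [Ma] is assumed.

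Finally, some conventions. DG algebras are graded commutative and non-negatively graded. A connected space $Y$, nilpotent or not, is *formal* if its algebra $A_{PL}(Y)$ of polynomial forms is joined to $(H^*(Y),0)$ by a chain of quasi-isomorphisms. Category is normalized so that spheres have category $1$.

## §2 — Two Preliminary Results

Let $k$ be a field and let $S=k[x_1,\dots,x_n]$, where $x_i$ has positive integer degree $w_i$. Put $w=\min w_i$ and $\mathfrak m=(x_1,\dots,x_n)$. Let $f_1,\dots,f_n\in\mathfrak m^2$ be homogeneous of degrees $d_1\le\dots\le d_n$, and suppose that
$$I=(f_1,\dots,f_n),\qquad A=S/I,\qquad \ell=\dim_kA<\infty .$$
Every positively graded Artinian complete intersection has such a presentation.

Since $S$ is Cohen–Macaulay, it is free over the polynomial ring $k[f_1,\dots,f_n]$ on homogeneous elements $e_1,\dots,e_\ell$. Comparison of Hilbert series gives $\ell=\prod d_i/\prod w_i$. For $0\le j\le n$ put
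$$J_j=(f_1,\dots,f_j),\qquad S_j=S/J_j,\qquad P_j=k[f_{j+1},\dots,f_n].$$
Then $S_j$ is free over $P_j$ on the same elements $e_\nu$.

When $k$ has characteristic $p$ and $q$ is a power of $p$, we write
$$\langle g,U\rangle=\sum_{i=1}^n\Big(\frac{\partial g}{\partial x_i}\Big)^{q}U_i\ \in S_j\qquad(g\in S,\ U\in S_j^{\,n}).$$

**2.1 Lemma (after Ma).** *Let $k$ have characteristic $p>\ell$. The following holds for all sufficiently large powers $q$ of $p$. Let $0\le j<n$, and let $U\in S_j^{\,n}$ satisfy*
$$\langle f_{j+1},U\rangle=0\qquad\text{and}\qquad\langle h,U\rangle=0\quad\text{for all }h\in\sqrt{J_j}.$$
*Then $\langle g,U\rangle\in f_{j+1}S_j$ for all $g\in\sqrt{J_{j+1}}$.*

*Proof.* Fix $j$ and put $t=f_{j+1}$. The bracket is additive in $g$, and
$$\langle ag,U\rangle=a^q\langle g,U\rangle+g^q\langle a,U\rangle .$$
For $g\in\sqrt{J_{j+1}}$ and $q$ large we have $g^q\in J_{j+1}$. So it suffices to treat each of finitely many generators $g$ of $\sqrt{J_{j+1}}$, with a bound on $q$ independent of $U$. Fix such a $g$.

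Put
$$\kappa=k(f_{j+2},\dots,f_n),\quad K=\kappa(t),\quad \mathfrak o=\kappa[t]_{(t)},\quad R=S_j\otimes_{P_j}\mathfrak o,\quad T=R[1/t].$$
By freeness, $S_j\subseteq R\subseteq T$ and $S_j\cap tR=tS_j$. The $K$-algebra $T$ has dimension $\ell$. Hence its reduced quotient $T_{\rm red}$ is a product of field extensions of $K$ of degree less than $p$, and these are separable.

It follows that the derivations $\partial/\partial f_l$ of $K$, for $l>j$, extend uniquely to $T_{\rm red}$, and that $\Omega_{T_{\rm red}/k}$ is free on the $df_l$. With $c_l=\partial g/\partial f_l\in T_{\rm red}$ we have $dg=\sum_{l>j}c_l\,df_l$. Now $T_{\rm red}$ is a localization of $S/\sqrt{J_j}$, so the conormal sequence turns this into a relation among gradients in $T_{\rm red}^{\,n}$:
$$\nabla g=\sum_{l>j}c_l\nabla f_l+\sum_\alpha b_\alpha\nabla h_\alpha,\qquad h_\alpha\in\sqrt{J_j},\quad b_\alpha\in T_{\rm red}.$$
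Lift the coefficients to $T$, writing $C_l$ for the lift of $c_l$. The relation then holds up to nilpotent elements of $T$, whose $q$-th powers vanish because $q>\ell$. Raise each coordinate to the $q$-th power and pair with $U$. By the hypotheses on $U$,
$$\langle g,U\rangle=\sum_{l>j+1}C_l^{\,q}\,\langle f_l,U\rangle\quad\text{in }T.\tag{$*$}$$

*Claim.* For $l>j+1$, all sufficiently high powers of $C_l$ lie in $tR$.

*Proof of Claim.* Consider a $K$-homomorphism from $T_{\rm red}$ to an algebraic closure of $\kappa((t))$. Its image generates an extension of $\kappa((t))$ of degree less than $p$. This extension is tamely ramified, so it lies in a field $\kappa'((t^{1/e}))$ with $\kappa'/\kappa$ finite and separable and $p\nmid e$.

The derivation $\partial/\partial f_l$ of $\kappa$ extends to $\kappa'$, and then acts on $\kappa'((t^{1/e}))$ coefficient by coefficient. By separability, this action agrees with the given one on the image of $T_{\rm red}$. It does not lower the order in $t$. The image of $g$ has positive order, since a power of $g$ lies in $tS_j$ and $S_j$ is integral over $P_j$. Thus every such image of $c_l$ has positive order.

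Therefore $c_l$ and $c_l^N/t$ are integral over $\mathfrak o$ for some $N$. So are $C_l$ and $C_l^N/t$, because the kernel of $T\to T_{\rm red}$ is nilpotent. The ring $R'=R[C_l,C_l^N/t]$ is thus finite over $\mathfrak o$, and $t^MR'\subseteq R$ for some $M$. For $v\ge N(M+1)$ we obtain $C_l^{\,v}\in t^{M+1}R'\subseteq tR$. This proves the claim.

For large $q$, equation $(*)$ now gives $\langle g,U\rangle\in S_j\cap tR=tS_j$. $\square$

**2.2 Proposition.** *Let $k$ have characteristic zero or greater than $\ell$. Let $\theta$ be a homogeneous derivation of $S$ of degree $r<w$, with $\theta(f_i)\in J_{i-1}$ for every $i$. Then $\theta(S)\subseteq I$.*

*Proof.* Put $Y_i=\theta(x_i)$, and suppose that some $Y_i$ is not in $I$.

First let $k$ have characteristic $p>\ell$. After extending scalars, we may take $k$ perfect. Choose $q$ as in Lemma 2.1. Since $S$ is free over its subring of $q$-th powers, some $Y_i^q$ lies outside $(f_1^q,\dots,f_n^q)$.

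Expand each $Y_i^q$ in the homogeneous $k$-basis $f_1^{a_1}\cdots f_n^{a_n}e_\nu$ of $S$. Let $U_i$ be the sum of the terms in which every exponent $a_l$ is less than $q$. Then $U\ne0$ and
$$(Y_1^q,\dots,Y_n^q)=U+\sum_{l=1}^n f_l^q\,V_l,$$
where the $i$-th entry of $V_l\in S^n$ is homogeneous of degree $q(w_i+r-d_l)$. Consequently
$$\langle f_i,U\rangle=\theta(f_i)^q-\sum_l f_l^q\,\langle f_i,V_l\rangle .$$

We check that passing to $U$ has preserved triangularity. If $l\ge i$, then $\langle f_i,V_l\rangle$ has degree
$$q(d_i-d_l+r)\le qr<qw .$$
On the other hand $f_i\in\mathfrak m^2$, so $\langle f_i,V_l\rangle$ lies in $(x_1^q,\dots,x_n^q)$, an ideal that is zero in degrees below $qw$. Hence $\langle f_i,V_l\rangle=0$ for $l\ge i$, and
$$\langle f_i,U\rangle\in(f_1^q,\dots,f_{i-1}^q)\qquad(1\le i\le n).$$

We now construct vectors $U^{(j)}\in S_j^{\,n}$, for $0\le j\le n$, with three properties.

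- (a) $U^{(j)}\neq0$, and its entries are combinations of basis elements $f_{j+1}^{a_{j+1}}\cdots f_n^{a_n}e_\nu$ with all $a_l<q$.
- (b) $\langle f_i,U^{(j)}\rangle\in(f_{j+1}^q,\dots,f_{i-1}^q)S_j$ for $i>j$. In particular $\langle f_{j+1},U^{(j)}\rangle=0$.
- (c) $\langle h,U^{(j)}\rangle=0$ for all $h\in\sqrt{J_j}$.

Start with $U^{(0)}=U$. Given $U^{(j)}$ with $j<n$, put $t=f_{j+1}$ and write $U^{(j)}=t^aU'$ with $a$ maximal. Let $U^{(j+1)}$ be the reduction of $U'$ modulo $t$. By (a) we have $a<q$, and $U^{(j+1)}$ satisfies (a).

Since $t$ is not a zero divisor in $S_j$, the vector $U'$ satisfies the hypotheses of Lemma 2.1. That lemma gives (c) for $U^{(j+1)}$. For $i>j+1$ we have
$$t^a\langle f_i,U'\rangle\in(t^q,f_{j+2}^q,\dots,f_{i-1}^q)S_j .$$
As $S_j$ is free over $P_j$, this implies
$$\langle f_i,U'\rangle\in(t^{q-a},f_{j+2}^q,\dots,f_{i-1}^q)S_j .$$
Reduction modulo $t$ gives (b), and the construction is complete.

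At the last stage $\sqrt{J_n}=\mathfrak m$. So (c) gives $U^{(n)}_i=\langle x_i,U^{(n)}\rangle=0$ for all $i$, contradicting (a).

Now let $k$ have characteristic zero. Fix $Y_i\notin I$, of degree $m$. Choose a linear form $\lambda$ on the degree $m$ part of $S$ that kills the degree $m$ part of $I$ and has $\lambda(Y_i)=1$. Consider the subring of $k$ generated by the following finite set:

- $1/\ell!$ and the values of $\lambda$ on monomials;
- the coefficients of the $f_l$ and the $Y_l$;
- the coefficients in chosen identities expressing that $\theta(f_l)\in J_{l-1}$ and that a power of each $x_l$ lies in $I$.

The quotient of this ring by a maximal ideal is a finite field of characteristic greater than $\ell$. Over that field the reduced relations still define a finite-dimensional algebra, whose dimension is again $\prod d_l/\prod w_l=\ell$. All the hypotheses persist, and the reduction of $\lambda$ shows that $Y_i$ remains outside the ideal. This contradicts the case already proved. $\square$

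## §3 — Derivations and Self-Equivalences

We keep the notation of Section 2. A homogeneous derivation of $A$ lifts to a derivation of $S$ of the same degree that preserves $I$. If the degree is non-negative, the lift acts on the space of generators $\mathfrak m/\mathfrak m^2$ and on the space of relations $I/\mathfrak mI$. Neither action depends on the lift, because $I\subseteq\mathfrak m^2$.

**3.1 Theorem.** *Let $k$ have characteristic zero or greater than $\dim_kA$. A homogeneous derivation $\theta$ of $A$, of degree $r$, is zero in each of the following cases:*

1. *$r<0$;*
2. *$r=0$, and $\theta$ acts nilpotently on $\mathfrak m/\mathfrak m^2$ or on $I/\mathfrak mI$;*
3. *$0<r<w$, and $\theta$ acts as zero on $I/\mathfrak mI$.*

*In particular, a non-zero nilpotent homogeneous derivation of $A$ has positive degree.*

*Proof.* Write $\theta$ also for a lift to $S$. By Proposition 2.2, it suffices to choose the relations so that $\theta(f_i)\in J_{i-1}$ for all $i$.

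In case (1), $\theta(f_i)$ is an element of $I$ of degree less than $d_i$, so it lies in $J_{i-1}$. In case (3), it is an element of $\mathfrak mI$ of degree less than $d_i+w$, and the same follows.

Consider case (2). If $\theta$ is nilpotent on $\mathfrak m/\mathfrak m^2$, then it is nilpotent on every $\mathfrak m^i/\mathfrak m^{i+1}$, and hence on every homogeneous component of $S$. So under either hypothesis $\theta$ is nilpotent on $I/\mathfrak mI$.

In each degree of $I/\mathfrak mI$, choose an ordered basis in which $\theta$ sends every vector to a combination of earlier ones. Lift these bases to homogeneous generators $f_1,\dots,f_n$ of $I$, listed by increasing degree. Then $\theta(f_i)$ is a combination of earlier relations of degree $d_i$, plus an element of $\mathfrak mI$ of degree $d_i$. Both terms lie in $J_{i-1}$. $\square$

**3.2 Remarks.** Case (1) is Ma's theorem. In characteristic zero it is a formal consequence of case (2). Indeed, if $\theta\neq0$ has degree $-s<0$ and $u$ is a new variable of degree $s$, then $u\theta$ is a non-zero nilpotent derivation of degree zero of the complete intersection $A[u]/(u^2)$.

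The ranges of degrees are sharp. Give $x$ and $y$ the degrees $2$ and $3$. Then $y\,\partial_x-x^2\partial_y$ is a non-zero nilpotent derivation of $k[x,y]/(xy,\,y^2-x^3)$ of degree $1<w$, so (2) does not extend to positive degrees. The derivation $x^2\partial_x$ of $k[x]/(x^3)$ shows that (3) fails for $r=w$.

**3.3 Theorem.** *Let $k$ have characteristic zero, and let $G$ be the algebraic group of automorphisms of the graded algebra $A$. Then every element of $G(\bar k)$ is semisimple, and the identity component $G^0$ is a torus. Moreover $G$ acts faithfully on $\mathfrak m/\mathfrak m^2$, so that $\dim G\le n$.*

*Proof.* We may assume that $k=\bar k$. The logarithm of a unipotent element of $G$ is a nilpotent derivation of degree zero, which vanishes by Theorem 3.1. So $G$ has no unipotent element except $1$. By the Jordan decomposition, every element is semisimple. A connected linear algebraic group consisting of semisimple elements is a torus [Bo, 11.5]. Finally, an automorphism that is the identity on $\mathfrak m/\mathfrak m^2$ is unipotent, and hence trivial. $\square$

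Write $\mathcal E(Y)$ for the group of homotopy classes of self-equivalences of $Y$.

**3.4 Corollary.** *Let $F$ be positively elliptic. A self-equivalence of the rationalization $F_{\mathbb Q}$ is determined up to homotopy by its effect on the even homotopy groups. If $F$ is a finite complex, then $\mathcal E(F)$ is virtually abelian, and only finitely many of its elements act trivially on $\pi_{\rm even}(F)\otimes\mathbb Q$.*

*Proof.* Put $A=H^*(F)$. By formality, homotopy classes of self-maps of $F_{\mathbb Q}$ correspond to homotopy classes of DG algebra maps $(\Lambda X\otimes\Lambda W,d)\to(A,0)$. Such a map kills $W$, by parity, and so amounts to an endomorphism of $A$. Homotopic maps give the same endomorphism. Thus $\mathcal E(F_{\mathbb Q})\cong G(\mathbb Q)$. The first assertion follows from Theorem 3.3, since $\mathfrak m/\mathfrak m^2$ is dual to $\pi_{\rm even}(F)\otimes\mathbb Q$.

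For a simply connected finite complex, $\mathcal E(F)\to\mathcal E(F_{\mathbb Q})$ has finite kernel and its image is an arithmetic subgroup, in particular finitely generated [Su, §10], [Wi]. Here that image is virtually abelian, since $G^0$ is a torus. A group with a finite normal subgroup and finitely generated abelian quotient is virtually abelian. The remaining assertions follow. $\square$

The grading of $A$ gives a homomorphism $\mathbb G_m\to G$. The next result says that there is no further restriction on the torus $G^0$. It completes the proof of Theorem 1.2.

**3.5 Theorem.** *A non-trivial $\mathbb Q$-torus $T$ is the identity component of $\operatorname{Aut}H^*(F)$ for some positively elliptic $F$ if and only if there is a non-trivial homomorphism $\lambda\colon\mathbb G_m\to T$ over $\mathbb Q$.*

*Proof.* Necessity comes from the grading. Conversely, let $\lambda$ be given, and let $\widehat T$ be the character lattice of $T$ over $\bar{\mathbb Q}$. Define $\deg\chi$ by pairing $\chi\in\widehat T$ with $\lambda$. Summing a Galois orbit gives an invariant character $\chi_0$ of positive degree.

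Take a finite Galois-stable generating set of $\widehat T$ that contains $0$, and translate it by a large multiple of $\chi_0$. The result is a Galois-stable generating set $\Sigma$ whose degrees all lie in an interval $[m,2m)$ with $m>0$.

Introduce a variable $x_\chi$ of weight $\chi$ for each $\chi\in\Sigma$, and let $L$ be the kernel of $\mathbb Z^\Sigma\to\widehat T$. Choose $M\ge2$ larger than the absolute values of all coordinates in a finite generating set of $L$. Put $\psi=M\sum_{\chi\in\Sigma}\chi$, and let $h$ be the sum of all monomials of weight $\psi$. Their exponent vectors include $(M,\dots,M)$ and its translates by the chosen generators of $L$. Hence the differences of these exponent vectors generate $L$.

Add a variable $z$ of weight $\psi$, choose $N$ with $Nm>2\deg\psi$, and put
$$\bar A=\bar{\mathbb Q}[x_\chi,z]\big/\big(x_\chi^N\ (\chi\in\Sigma),\ \ z^2-h^2\big).$$
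This is an Artinian complete intersection. The Galois group acts semilinearly, permuting the $x_\chi$ and fixing $z$ and $h$. The spaces of generators and of relations therefore descend to $\mathbb Q$. We obtain a complete intersection $A$ over $\mathbb Q$ with a faithful action of $T$. After doubling degrees, $A$ is the cohomology of a positively elliptic space.

By Theorem 3.3, $G^0$ is a torus containing $T$, so it commutes with $T$. Hence any degree zero derivation $\theta$ of $\bar A$ preserves weights. The choice of degrees forces
$$\theta(x_\chi)=c_\chi x_\chi,\qquad\theta(z)=cz+g(x),$$
with $c_\chi,c\in\bar{\mathbb Q}$. In degree $2\deg\psi$, the ideal of relations contains only the scalar multiples of $z^2-h^2$. Applying $\theta$ to this relation gives $g=0$ and $\theta(h)=ch$.

Thus $\sum a_\chi c_\chi=c$ for every exponent vector $(a_\chi)$ of $h$. So $(c_\chi)$ annihilates $L$, and defines an element of $\operatorname{Hom}(\widehat T,\bar{\mathbb Q})=\operatorname{Lie}(T)\otimes\bar{\mathbb Q}$ that acts as $\theta$. Therefore $G^0=T$. $\square$

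## §4 — Formality and TNCZ Fibrations

Let $F\to E\to B$ be a fibration with $F$ positively elliptic and $B$ a connected CW complex. Put $A=H^*(F)$ and $\pi=\pi_1(B)=\pi_1(E)$. Let $\Gamma\subseteq\operatorname{Aut}A$ be the Zariski closure of the image of $\pi$.

By Theorem 3.3, the identity component of $\Gamma$ is a torus. Hence all rational representations of $\Gamma$ are semisimple. Thus equivariant surjections split, and taking $\Gamma$-invariants is exact. All actions of $\Gamma$ below are rational.

We use the coordinate ring $\mathcal O$ of $\Gamma$ as a system of coefficients, a device familiar from relative Malcev completion [Hn]. Let $\pi$ act on $\mathcal O$ by left translation and $\Gamma$ by right translation. Then $\mathcal O^\Gamma=\mathbb Q$, and also $\mathcal O^\pi=\mathbb Q$ by Zariski density. For a $\pi$-module that is a union of finite-dimensional submodules, as $\mathcal O$ is, cohomology will mean the direct limit over those submodules.

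For $Y=B$ or $E$, with universal cover $\widetilde Y$, put
$$R_Y=\big(A_{PL}(\widetilde Y)\otimes\mathcal O\big)^\pi .$$
This is a DG algebra with a $\Gamma$-action, and $R_Y^\Gamma=A_{PL}(Y)$. The de Rham theorem with local coefficients [Ha₂] gives $H(R_Y)=H^*(Y;\mathcal O)$. In particular $H^0(R_B)=\mathbb Q$.

**4.1 Proposition.** *The Serre spectral sequence converging to $H^*(E;\mathcal O)$ has $E_2\cong H(R_B)\otimes A$, as an algebra with $\Gamma$-action. It collapses at $E_2$.*

*Proof.* The $E_2$-term is $H^*(B;A\otimes\mathcal O)$, with $\pi$ acting diagonally. Regard $A\otimes\mathcal O$ as the algebra of regular functions $\varphi\colon\Gamma\to A$. The two actions are
$$(\gamma\varphi)(g)=\gamma\,\varphi(\gamma^{-1}g)\quad(\gamma\in\pi),\qquad(h\varphi)(g)=\varphi(gh)\quad(h\in\Gamma).$$
For $a\in A$, put $\hat a(g)=ga$. This function is $\pi$-invariant, and $a\mapsto\hat a$ is a $\Gamma$-equivariant algebra map. The map $a\otimes u\mapsto u\hat a$ is an automorphism of the algebra $A\otimes\mathcal O$, whose inverse sends $\varphi$ to $g\mapsto g^{-1}\varphi(g)$. It carries the action of $\pi$ on the second factor alone to the diagonal action. This identifies $E_2$ as stated.

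The rest is the usual argument [Me]. All differentials vanish on $H(R_B)\otimes1$. Suppose that $E_r=E_2$. Choose a basis $\{b_i\}$ of $H^r(R_B)$ and write
$$d_r(1\otimes a)=\sum_i b_i\otimes\theta_i(a).$$
Each $\theta_i$ is a derivation of $A$ of degree $1-r<0$, and so is zero by Theorem 3.1. Hence $d_r=0$. $\square$

Next we construct an equivariant form of Thomas's pure model [Th]. Choose a $\Gamma$-stable graded space of generators $X\subseteq A^+$, complementary to the decomposables, so that $A=\Lambda X/I$. Choose $\Gamma$-stable graded complements $dW$ of $\mathfrak mI$ in $I$, and $C$ of $I$ in $\Lambda X$. Then $\Gamma$ acts on the minimal model $(\Lambda X\otimes\Lambda W,d)$, and $C$ maps isomorphically to $A$.

Let $R$ be any DG algebra with a $\Gamma$-action, and let $Z^+(R)$ be its space of cocycles of positive degree. For an equivariant map $c\colon W\to Z^+(R)\otimes C$ of degree $1$, define
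$$\mathcal M(R,c)=(R\otimes\Lambda X\otimes\Lambda W,D),\qquad D|_R=d_R,\quad DX=0,\quad Dy=dy-c(y).$$
Filter this complex by degree in $R$. The filtration is finite in each total degree, and the $E_1$-term is $R\otimes A$. Hence
$$R\otimes C\hookrightarrow\mathcal M(R,c)\quad\text{is a quasi-isomorphism of complexes.}\tag{$**$}$$

**4.2 Proposition.** *For some $c$ there is an equivariant quasi-isomorphism of DG algebras $\mathcal M(R_B,c)\to R_E$.*

*Proof.* By Proposition 4.1, the edge map $H(R_E)\to A$ is onto. Lift $X$ equivariantly to cocycles of $R_E$. This gives a DG algebra map $\phi\colon R_B\otimes\Lambda X\to R_E$. Its restriction to $R_B\otimes C$ is a quasi-isomorphism, because on the associated graded of cohomology it induces the identification $H(R_B)\otimes A=E_\infty$.

For $y\in W$, the class of $\phi(dy)$ maps to zero in $A$. It therefore comes from $H^+(R_B)\otimes C$. So we can write
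$$\phi(dy)=\phi(c(y))+d\eta(y),$$
with $c(y)\in Z^+(R_B)\otimes C$ and $\eta(y)\in R_E$. By semisimplicity, $c$ and $\eta$ can be chosen linear and equivariant. Setting $\phi(y)=\eta(y)$ extends $\phi$ to $\mathcal M(R_B,c)$. The extension is a quasi-isomorphism by $(**)$. $\square$

Call $R$ *equivariantly formal* if a chain of equivariant quasi-isomorphisms joins it to a DG algebra with zero differential.

**4.3 Proposition.** *If $R_B$ is equivariantly formal, then $E$ is formal.*

*Proof.* By $(**)$, an equivariant quasi-isomorphism $\alpha\colon R'\to R''$ induces a quasi-isomorphism $\mathcal M(R',c')\to\mathcal M(R'',\alpha c')$. Given any $c''$ over $R''$, semisimplicity provides a $c'$ over $R'$ and an equivariant $\beta\colon W\to R''\otimes C$ with $\alpha c'-c''=d\beta$. Then $y\mapsto y-\beta(y)$ defines an isomorphism $\mathcal M(R'',\alpha c')\cong\mathcal M(R'',c'')$. So the construction can be carried along a quasi-isomorphism in either direction.

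By Proposition 4.2, $R_E$ is therefore equivariantly quasi-isomorphic to some $\mathcal M(H,c)$, where $H$ has zero differential. We finish as in [Lu₂, Prop. 3.2]. The differential of $\mathcal M(H,c)$ lowers word length in $W$ by exactly one. By $(**)$, its cohomology is concentrated in word length zero. Hence the equivariant projection
$$\mathcal M(H,c)\longrightarrow\big((H\otimes\Lambda X)/(DW),\,0\big)$$
is a quasi-isomorphism. Taking $\Gamma$-invariants along the whole chain shows that $A_{PL}(E)$ is formal. $\square$

For nilpotent bases we need a standard vanishing result, whose proof we include.

**4.4 Lemma.** *Let $B$ be a nilpotent space, and let $M$ be a non-trivial irreducible $\mathbb Q[\pi]$-module of finite dimension. Then $H^*(B;M)=0$.*

*Proof.* We first show that $H^*(\pi;M')=0$ for every direct sum $M'$ of copies of $M$, by induction on the nilpotency class of $\pi$. Let $Z$ be the centre of $\pi$.

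If some $z\in Z$ acts non-trivially on $M$, then $z-1$ is an automorphism of $M'$, by Schur's lemma. It induces zero on $H^*(\pi;M')$, which therefore vanishes. If $Z$ acts trivially, then each $H^i(Z;M')$ is a direct sum of copies of $M$ as a $\pi/Z$-module. The Hochschild–Serre spectral sequence and the induction hypothesis give the vanishing.

Since $B$ is nilpotent, $\pi$ acts nilpotently on each $H^i(\widetilde B)$. So $H^i(\widetilde B)\otimes M$ has a finite filtration whose quotients are sums of copies of $M$. The spectral sequence of the universal cover now gives the result. $\square$

We can now prove the main result of the section, stated in the introduction as Theorem 1.3.

**4.5 Theorem.** *Let $F\to E\to B$ be a fibration with $F$ positively elliptic and $B$ a connected CW complex.*

1. *The image of $\pi$ in $\operatorname{Aut}H^*(F)$ is virtually abelian and consists of semisimple elements. The rational Serre spectral sequence collapses at $E_2$, and $H^*(E)$ maps onto $H^*(F)^\pi$.*
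2. *If $\pi$ acts nilpotently on $H^*(F)$, then it acts trivially and the fibration is TNCZ.*
3. *If $B$ is formal, then so is $E$, provided that the action is nilpotent, or $B$ is a nilpotent space, or $B$ is a graph.*

*Proof.* (1) The first sentence follows from Theorem 3.3. The constants form a direct summand of the $\pi$-module $\mathcal O$. So the rational Serre spectral sequence is a direct summand of the one in Proposition 4.1, and it collapses. Its left-hand column is $H^*(F)^\pi$.

(2) A nilpotent action is by unipotent automorphisms. These are semisimple by (1), and hence trivial. Then (1) says that the fibration is TNCZ.

(3) In each case we verify the hypothesis of Proposition 4.3. If the action is nilpotent, then $\Gamma=1$ and $R_B=A_{PL}(B)$, which is formal.

Let $B$ be a nilpotent space. By semisimplicity and Zariski density, $\mathcal O$ is the direct sum of $\mathbb Q$ and non-trivial irreducible $\pi$-modules of finite dimension. By Lemma 4.4, the inclusion $A_{PL}(B)\to R_B$ is a quasi-isomorphism. It is equivariant for the trivial action on $A_{PL}(B)$, so $R_B$ is equivariantly formal.

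Let $B$ be a graph. Then $H^i(R_B)=0$ for $i\ge2$. Choose a $\Gamma$-stable decomposition $R_B^1=dR_B^0\oplus H^1\oplus N$, in which the first two summands make up the cocycles. The subalgebra $\mathbb Q\oplus H^1\oplus N\oplus R_B^{\ge2}$ has the same cohomology as $R_B$. Its ideal $N\oplus R_B^{\ge2}$ is acyclic, and the quotient has zero differential. $\square$

## §5 — Numerical Invariants

Write $\operatorname{cup}_0$ for rational cup-length. Since $F$ is formal, its rational cup-length, category and cone-length agree. Following [Lu₂], we call their common value $\operatorname{nil}_0(F)$. The next result extends the cup-length inequality of [Lu₂, Rem. 4.4] to bases that are not simply connected. It also admits circles in the wedges of spheres considered in [Lu₂, Th. 2.2 and Th. 4.7].

**5.1 Theorem.** *Let $F\to E\to B$ be a fibration with $F$ positively elliptic and $B$ a connected CW complex.*

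1. *For any action of $\pi$, we have $\operatorname{cat}(E)\ge\operatorname{cup}_0(B)+\operatorname{nil}_0(F)$.*
2. *If the action on $H^*(F)$ is nilpotent, then $\operatorname{cup}_0(E)\ge\operatorname{cup}_0(B)+\operatorname{nil}_0(F)$.*
3. *Suppose also that $B$ is a non-empty finite wedge of odd-dimensional spheres, with circles allowed. Then $A_{PL}(E)$ is quasi-isomorphic to $(H^*(B)\otimes H^*(F),0)$. In particular, $\operatorname{cup}_0(E)=1+\operatorname{nil}_0(F)$, and $E$ has a model of exactly this nilpotency.*

*Proof.* Take non-zero products $b_1\cdots b_m$ in $H^*(B)$ and $a_1\cdots a_s$ in $A$, with all factors of positive degree. Recall that $H^*(B)=H(R_B)^\Gamma\subseteq H(R_B)$. Pull the $b_i$ back to $H^*(E;\mathcal O)$, and lift the $a_i$ to it by Proposition 4.1. The product of these $m+s$ classes is represented in $E_\infty$ by
$$b_1\cdots b_m\otimes a_1\cdots a_s\ne0.$$
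A non-zero product of $m+s$ classes of positive degree, with local coefficients, forces $\operatorname{cat}(E)\ge m+s$. This proves (1). If the action is nilpotent, then $\mathcal O=\mathbb Q$ by Theorem 4.5, and we obtain (2).

In (3) the base is formal and $\Gamma=1$. So the proof of Proposition 4.3 gives a model $\mathcal M(H^*(B),c)$ of $E$. By parity, $c$ takes values in $\bigoplus_{i>0}H^{2i}(B)\otimes C$, which is zero. The model is thus the tensor product of $H^*(B)$ with the minimal model of $F$. $\square$

## §6 — Discussion and Questions

### 6.1 Formality

The proviso in Theorem 4.5(3) cannot be omitted, even when the fibre is $S^2$ and the fundamental group has order two.

**Example.** Let $R=\Lambda(a,b,v)$, with $|a|=|b|=3$, $da=db=0$ and $dv=ab$. Consider the involution that fixes $a$ and changes the signs of $b$ and $v$. It acts on the spatial realization $N$ of $R$. Let $\mathbb Z/2$ act on $S^2$ by a reflection. The Borel constructions on $N\times S^2$ and on $N$ give a fibration $S^2\to E\to B$.

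The invariant part $R_+$ of $R$ is a model of $B$. It has basis $1,a,bv,abv$ and zero differential, so $B$ is formal. A model of $E$ is $R_+\oplus R_-x$, where $x$ generates $H^2(S^2)$ and $R_-$ has basis $b,v,ab,av$. Since $a^2=0$ and $a\cdot bx=d(vx)$, the Massey product $\langle a,a,bx\rangle$ contains the non-zero class $\pm[avx]$. Its indeterminacy $a\,H^7(E)+H^5(E)\,bx$ is zero. So $E$ is not formal.

### 6.2 Derivations and automorphisms

Theorem 3.5 describes the identity component of $\operatorname{Aut}H^*(F)$ completely, but does not describe the other components.

**Question 1.** Which extensions of a finite group by a torus occur as $\operatorname{Aut}H^*(F)$ for a positively elliptic space $F$?

In positive characteristic we have kept Ma's hypothesis $p>\dim_kA$. The algebra $k[x]/(x^p)$ shows that the inequality must be strict, and [Ma, Ex. 1.1] shows that $p\nmid\dim_kA$ does not suffice. However, $\dim_kA$ grows exponentially with the number of generators, and a bound in terms of the individual relations would often be much smaller. We have not been able to prove one.

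**Question 2.** Let $k$ have characteristic $p$, and let $s>0$ satisfy $ps>d_n$. Must every derivation of $A$ of degree $-s$ vanish?
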